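\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\underline}

\begin{document}
\title{Compactness and orbital stability for nonlinear Schr\"odinger systems without cooperativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of
\[
\int_{\R^N}\frac12\sum_{i=1}^n\bigl(|\nabla u_i|^2+V_i|u_i|^2\bigr)-F(|u_1|,\dots,|u_n|)\,dx
\]
when the $n$ masses $\|u_i\|_2^2$ are prescribed independently. The potentials $V_i\le0$ are bounded, vanish at infinity and may be zero. We assume that the coupling is attractive near the boundary of $[0,\infty)^n$, and impose no monotonicity, convexity or sign on it elsewhere. We prove that all minimizing sequences are precompact, up to translation if $V\equiv0$, exactly when the minimal energy is strictly smaller than for all smaller masses. This applies to $C^1$ functions of the densities if $n=2$, to $C^2$ functions of the densities if $N\ge2$, and to cooperative nonlinearities for all $n$ and $N$. It extends theorems of Gou--Jeanjean, Shibata and Ikoma--Miyamoto. We also give a necessary and sufficient condition for compactness that needs no sign assumption on the coupling. Orbital stability follows without any hypothesis of well-posedness.
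\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the system
\begin{equation}\label{sys}
-\Delta u_i+V_i(x)u_i+\la_iu_i=f_i(u):=\pa_iF(|u_1|,\dots,|u_n|)\frac{u_i}{|u_i|}\quad\text{in }\R^N,\qquad i=1,\dots,n,
\end{equation}
where the vector of masses
\begin{equation}\label{mass}
M(u):=(\|u_1\|_2^2,\dots,\|u_n\|_2^2)=a\in(0,\infty)^n
\end{equation}
is given and the $\la_i$ are unknown. We put $\R^n_+=[0,\infty)^n$ and $\cH=H^1(\R^N,\mathbb C^n)$, and write $F(u)$ for $F(|u_1|,\dots,|u_n|)$. The following hypothesis is always in force.

\begin{itemize}
\item[(H0)] $N\ge1$, $n\ge2$, $V_i\in L^\infty(\R^N)$, $V_i\le0$ and $V_i(x)\to0$ as $|x|\to\infty$. The function $F\in C^1(\R^n_+)$ satisfies $F(0)=0$, $\nabla F(s)=o(|s|)$ as $s\to0$, and $|\nabla F(s)|\le C(1+|s|^{p-1})$ for some $2<p<2^*$. Also $\pa_iF(s)=0$ if $s_i=0$, and $\pa_iF(s)/s_i$ is bounded below on bounded sets. Finally, for some $\theta<\frac12$ and some $\bar a$ with $\bar a_i>a_i$ for all $i$,
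\[
\int_{\R^N}F(u)\,dx\le\theta\|\nabla u\|_2^2+C\quad\text{whenever }M(u)\le\bar a .
\]
\end{itemize}
By the Gagliardo--Nirenberg inequality, the last condition holds for every $a$ if $F(s)\le o(|s|^{2+4/N})$ as $|s|\to\infty$.

A solution of \eqref{sys} gives a standing wave $\psi_j=e^{\mathrm i\la_jt}u_j$ of
\begin{equation}\label{evo}
\mathrm i\,\pa_t\psi_j=-\Delta\psi_j+V_j\psi_j-f_j(\psi),\qquad j=1,\dots,n,
\end{equation}
a model for mixtures of condensates in which each species keeps its mass. We look for solutions of \eqref{sys}--\eqref{mass} through the problem
\begin{equation}\label{min}
m(a):=\inf_{M(u)=a}J(u),\qquad J(u):=\int_{\R^N}\frac12\sum_{i=1}^n\bigl(|\nabla u_i|^2+V_i|u_i|^2\bigr)-F(u)\,dx.
\end{equation}
The same quantities with $V=(V_1,\dots,V_n)$ replaced by $0$ are denoted by $m_\infty$ and $J_\infty$. We say that \emph{compactness holds at $a$} if every minimizing sequence for \eqref{min} is precompact in $\cH$, translations being allowed if $V\equiv0$.

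Let $s\vee t$ and $s\wedge t$ be the componentwise maximum and minimum of $s,t\in\R^n_+$. Our assumption on the coupling is the following.
\begin{itemize}
\item[(H1)] For each $K>0$ there is $\delta_K>0$ such that $F(s+t)\ge F(s)+F(t)$ if $s\wedge t=0$, $|s|\le K$ and $|t|\le\delta_K$. There is $\delta>0$ such that the inequality is strict if $s\wedge t=0$, $s\ne0$, $t\ne0$ and $s+t\in(0,\delta]^n$.
\end{itemize}
For $n=2$ this says that $F(s_1,s_2)-F(s_1,0)-F(0,s_2)$ is nonnegative near the two axes, and positive when $s_1,s_2>0$ are small. Define $G$ by $F(s)=G(s_1^2,\dots,s_n^2)$. We also assume:
\begin{itemize}
\item[(H2)] At least one of the following holds.
\begin{itemize}
\item[(a)] $n=2$ and $G\in C^1(\R^2_+)$.
\item[(b)] $N\ge2$ and $G\in C^2(\R^n_+)$.
\item[(c)] $N\le4$, $G\in C^1(\R^n_+)$ and $\pa_iG\ge0$ near $0$ for all $i$.
\item[(d)] For each $K>0$ there is $\delta_K>0$ such that $F(s\vee t)+F(s\wedge t)\ge F(s)+F(t)$ if $|s|\le K$ and $|t|\le\delta_K$.
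\end{itemize}
\end{itemize}

\begin{thm}\label{th:min}
Assume (H0), (H1) and (H2). Compactness holds at $a$ if and only if
\begin{equation}\label{mono}
m(a)<m(b)\quad\text{for all }0\le b\le a,\ b\ne a.
\end{equation}
In particular it holds if $m_\infty(te_i)<0$ for all $i$ and $0<t\le a_i$, and hence if $F(te_i)/t^{2+4/N}\to\infty$ as $t\to0^+$ for all $i$.
\end{thm}

By the principle of Lions \cite{Li}, compactness is governed by the inequalities
\begin{equation}\label{lions}
m(a)<m(a-b)+m_\infty(b).
\end{equation}
For one constraint these often follow from scaling. For several constraints, scaling arguments require special structure of $F$, see \cite{Li,HMT} and \cite[Appendix A]{IM}. Gou and Jeanjean \cite[Theorem 1.1]{GJ} proved compactness for $n=2$, $V\equiv0$ and
\begin{equation}\label{power}
F(s)=\frac{\mu_1}{p_1}s_1^{p_1}+\frac{\mu_2}{p_2}s_2^{p_2}+\beta s_1^{r_1}s_2^{r_2},
\end{equation}
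where $\mu_i,\beta>0$, $r_i>1$ and $2<p_1,p_2,r_1+r_2<2+\frac4N$. Their tool is the coupled rearrangement of Shibata. Shibata \cite[Theorem 4.1]{Sh} treated $n=2$, $V\equiv0$ and a general mass subcritical $G\in C^1$, assuming that $\pa_1G$ and $\pa_2G$ are nondecreasing in both variables on all of $\R^2_+$. Schino \cite{Sc} considered $n$ components coupled through products of nondecreasing functions, and Garrisi and Gou \cite{GG} considered mass critical self-interactions. These results rely on rearrangements, and in all of them $F$ is \emph{cooperative}: the inequality in (d) holds for all $s,t$.

With potentials, Ikoma and Miyamoto \cite[Theorem 1.1]{IM} treated \eqref{power} with $r_1=r_2$ by interaction estimates. Deng, He and Zhong \cite{DHZ} obtained minimizers for $r_1\neq r_2$, sums of powers and singular potentials. For nonradial potentials both papers need positive Lagrange multipliers, and so they assume $p_i\le2+\frac2{N-2}$ when $N\ge5$.

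Theorem \ref{th:min} contains the theorem of Gou and Jeanjean, by case (d). The same case removes the restriction on the $p_i$ from \cite[Theorem 1.1]{IM}, and from the existence result of \cite{DHZ} when the potentials are bounded. Singular potentials are not treated here. Case (a) contains Shibata's theorem and replaces his global monotonicity assumption by the sign condition (H1) near the axes. For instance, the coupling in \eqref{power} may be replaced by $s_1^2s_2^2h(s_1^2,s_2^2)$, for any $h\in C^1_c(\R^2_+)$ that is positive at $0$ and nonnegative near the axes. Elsewhere $h$ may oscillate and be as negative as one likes. Cases (b) and (c) give such results for any number of components.

Theorem \ref{th:min} becomes false if (H1) is required only near the origin, see Remark \ref{rem:ex}. Even with no sign assumption, however, most of the inequalities \eqref{lions} are redundant.

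\begin{thm}\label{th:free}
Assume (H0), $V\equiv0$ and $G\in C^2(\R^n_+)$, and that $N\ge2$ or $n=2$. Compactness holds at $a$ if and only if \eqref{lions} holds for those $b\ne0$, $0\le b\le a$, which have a zero entry. For $n=2$ the condition reads
\[
m(a)<m(a-te_i)+m(te_i)\qquad\text{for }i=1,2\text{ and }0<t\le a_i.
\]
\end{thm}

\begin{remark}
Petrov's energy for quantum droplets \cite{Pe} has $N=3$, $n=2$ and
$G(\rho)=-\frac12\sum g_{ij}\rho_i\rho_j-c\,(g_{11}\rho_1+g_{22}\rho_2)^{5/2}$ with $g_{11},g_{22},c>0$. It is not cooperative. Since $m(te_i)=0$, Theorem \ref{th:free} shows that compactness is again equivalent to \eqref{mono}.
\end{remark}

Here is the idea of the proofs. Suppose that a minimizing sequence produces two bumps $u,v\ge0$ with a component in common. We place them far apart and replace them by $w=u\vee v$ and $z=u\wedge v$, regarding $z$ as a new bump at infinity. This preserves the kinetic energy and all $n$ masses exactly. If the multipliers of the common components are positive, energy is gained by moving the mass of $z$ into $w$. If one of them vanishes, the gain comes from the kinetic energy of $z$ or from rounding off a corner of $z$. No rearrangement is used.

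Comparing two minimizers with their maximum and minimum is a classical device for scalar problems, see Moser \cite{Mo}. The regularity of minimizers obtained by gluing was exploited by Mari\c s \cite{Ma}. The comparison of exponential tails in Lemma \ref{lem:key} (ii) is in the spirit of \cite{BaL,IM}. The extraction of bumps and the use of \eqref{mono} follow \cite{Ik,GJ}.

Our last result concerns the set $\cG(a)$ of minimizers of \eqref{min}. In \cite{GJ} its stability is conditional on the local well-posedness of \eqref{evo}. That hypothesis can be avoided by a standard use of weak solutions. We call \emph{energy solution} a solution $\psi\in L^\infty(0,\infty;\cH)\cap W^{1,\infty}(0,\infty;\cH^*)$ of \eqref{evo} such that $M(\psi(t))=M(\psi(0))$ and $J(\psi(t))\le J(\psi(0))$ for all $t\ge0$.

\begin{thm}\label{th:sta}
Assume (H0). Every $\psi_0\in\cH$ with $M(\psi_0)\le\bar a$ is the initial value of an energy solution. If compactness holds at $a$, then for each $\eps>0$ there is $\eta>0$ such that every energy solution with $\operatorname{dist}_{\cH}(\psi(0),\cG(a))\le\eta$ satisfies
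\[
\sup_{t\ge0}\ \operatorname{dist}_{\cH}(\psi(t),\cG(a))\le\eps.
\]
\end{thm}

Section \ref{sec:pre} collects facts about $J$ and about nonnegative solutions. Theorems \ref{th:min} and \ref{th:free} are proved in Section \ref{sec:pf}, and Theorem \ref{th:sta} in Section \ref{sec:sta}.

\begin{notation}
Inequalities between vectors are componentwise, and $e_1,\dots,e_n$ is the canonical basis of $\R^n$. We write $|u|$ for the Euclidean norm and $\ul u=(|u_1|,\dots,|u_n|)$; recall that $J(\ul u)\le J(u)$. The norm of $L^q(\R^N)$ is $\|\cdot\|_q$, and $B(x,R)$ is the ball of center $x$ and radius $R$. We set $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. Positive constants $c,C$ may change from line to line.
\end{notation}

\section{Preliminary results}\label{sec:pre}

By (H0), $|\nabla F(s)|\le\eps|s|+C_\eps|s|^{p-1}$ for each $\eps>0$. Hence $J\in C^1(\cH)$, and $J$ is Lipschitz on bounded sets. Also by (H0), a sequence is bounded in $\cH$ if its masses are at most $\bar a$ and its energies are bounded above. The next statement consists of the Brezis--Lieb lemma \cite[Theorem 2]{BL}, combined with $V(x)\to0$, and of Lions' lemma \cite[Part II, Lemma I.1]{Li}.

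\begin{lem}\label{lem:split}
Let $\{u^k\}$ be bounded in $\cH$.
\begin{itemize}
\item[(i)] If $u^k\rightharpoonup u$, then $M(u^k)=M(u)+M(u^k-u)+o(1)$ and $J(u^k)=J(u)+J_\infty(u^k-u)+o(1)$.
\item[(ii)] If $\sup_y\int_{B(y,1)}|u^k|^2dx\to0$, then $\int F(u^k)\,dx\to0$.
\end{itemize}
\end{lem}

Let $u\ge0$ be a solution of \eqref{sys} in $\cH$ and put $I(u)=\{i:u_i\not\equiv0\}$. Since $p<2^*$, the usual bootstrap gives $u\in W^{2,q}(\R^N)$ for all $2\le q<\infty$. Thus $u$ tends to $0$ at infinity and has finite $C^{1,1/2}(\R^N)$ norm. By (H0), $-\Delta u_i+Cu_i\ge0$, so $u_i>0$ everywhere for $i\in I(u)$.

If $G\in C^1$, then $G(0)=0$, $\nabla G(0)=0$ and
\begin{equation}\label{lin}
\Delta u_i=\bigl(\la_i+V_i-2\pa_iG(u_1^2,\dots,u_n^2)\bigr)u_i .
\end{equation}

\begin{lem}\label{lem:decay}
Let $G\in C^1$, let $u\ge0$ solve \eqref{sys} in $\cH$, and let $i\in I(u)$ with $\la_i\ge0$.
\begin{itemize}
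\item[(i)] For each $\eps>0$, \ $c_\eps e^{-(\sqrt{\la_i}+\eps)|x|}\le u_i(x)\le C_\eps e^{-(\sqrt{\la_i}-\eps)|x|}$.
\item[(ii)] If (H2)(b) holds and $\la_i=0$, then $N\geq3$ and, for large $R$,
\[
\bigl|\{x\in B(0,R):u_i(x)\ge R^{3/2-N}\}\bigr|\ge cR^N .
\]
\item[(iii)] If (H2)(c) holds, then $\la_i>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The coefficient in \eqref{lin} tends to $\la_i$ at infinity. The bounds follow by comparison with exponentials outside a large ball. The upper bound is trivial if $\la_i=0$.

(ii) By \eqref{lin}, $\Delta\log u_i+|\nabla\log u_i|^2\le C|u|^2$. Let $\ell(r)$ and $W(r)$ be the means of $\log u_i$ and $C|u|^2$ over the sphere $|x|=r$. By Jensen's inequality,
\[
\ell''+\frac{N-1}r\ell'+(\ell')^2\le W\quad\text{a.e.}
\]
So $P=-r\ell'$ satisfies $P'\ge P(P-N+2)/r-rW$. Since $u\in L^2$ and $N\ge2$, the function
\[
Q(r)=P(r)-(N-2)-\int_r^\infty\rho W(\rho)\,d\rho
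\]
is finite and locally absolutely continuous. It satisfies $Q'\ge Q^2/r$ wherever $Q>0$. If $Q$ were positive somewhere it would blow up at a finite radius. Hence $Q\le0$, and $\ell(r)\ge-(N-2+o(1))\log r$ as $r\to\infty$.

Let $\vartheta(r)$ be the proportion of the sphere on which $u_i<r^{3/2-N}$. For large $r$ we have $u_i\le1$ on the sphere, so $\ell(r)\le-\vartheta(r)(N-\frac32)\log r$. Therefore $\limsup\vartheta(r)\le(N-2)/(N-\frac32)<1$, which gives the measure estimate. For $N=2$ that estimate would give $\|u_i\|_2^2\ge cR$ for all large $R$. So $N\ge3$.

(iii) This is the usual Liouville argument, cf.\ \cite{Ik}. If $\la_i=0$, then $u_i$ is superharmonic outside a ball. Its spherical mean $g$ is positive and tends to $0$, and $r^{N-1}g'$ is eventually nonincreasing. Hence $g'\le-cr^{1-N}$ and $g(r)\ge c\int_r^\infty\rho^{1-N}d\rho$ for large $r$. This is absurd if $N\le2$, and contradicts $u_i\in L^2$ if $N=3,4$.
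\end{proof}

\section{Proofs of Theorems \ref{th:min} and \ref{th:free}}\label{sec:pf}

We use $m(b)$ and $m_\infty(b)$ for all $0\le b\le a$; they are finite by (H0). The hypotheses remain true when $V$ is replaced by $0$, so every statement on $J,m$ applies to $J_\infty,m_\infty$.

\begin{lem}\label{lem:m}
Let $b,b'\ge0$ and $b+b'\le a$.
\begin{itemize}
\item[(i)] $m_\infty(b')\le0$ and $m(b+b')\le m(b)+m_\infty(b')$. In particular $m$ is nonincreasing.
\item[(ii)] If $\{r^k\}$ is bounded in $\cH$ and $M(r^k)\to b$, then $\liminf J_\infty(r^k)\ge m_\infty(b)$.
\item[(iii)] If $m(a)=m(b)+m_\infty(a-b)$ and $b\notin\{0,a\}$, then compactness fails at $a$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $\varphi\in C_c^\infty$ we have $J_\infty(\eps^{N/2}\varphi(\eps\,\cdot))\to0$ as $\eps\to0$, so $m_\infty\le0$. Take compactly supported minimizing sequences $\varphi^k$ for $m(b)$ and $\chi^k$ for $m_\infty(b')$. Translate $\chi^k$ so that the supports are at distance at least $k$. Then $M(\varphi^k+\chi^k)=b+b'$ and $J(\varphi^k+\chi^k)\le J(\varphi^k)+J_\infty(\chi^k)$.

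(ii) Delete the components with $b_i=0$, which tend to $0$ in $L^2\cap L^p$. Multiply the others by factors tending to $1$ so that the mass becomes $b$. This raises $J_\infty$ by at most $o(1)$.

(iii) The sequence built in (i) with $b'=a-b$ is minimizing, and no sequence of its translates is precompact.
\end{proof}

We call $(u,v)$ an \emph{unbound pair} if $u,v\in\cH\setminus\{0\}$ are nonnegative and
\begin{equation}\label{unb}
b:=M(u)+M(v)\le a,\qquad J(u)+J_\infty(v)=m(b).
\end{equation}
Until the end of Lemma \ref{lem:key} we fix such a pair, and we put $\Lambda=I(u)\cap I(v)$. By Lemma \ref{lem:m} (i),
\begin{equation}\label{comp}
J(u')+J_\infty(v')\ge m(b)\quad\text{whenever }M(u')+M(v')\le b .
\end{equation}
In particular $u$ and $v$ minimize $J$ and $J_\infty$ for their own masses. So $u$ solves \eqref{sys}, and $v$ solves \eqref{sys} with $V=0$. By \eqref{comp}, multiplying one component by a factor below $1$ cannot lower the energy, so the multipliers are nonnegative. For $i\in\Lambda$, multiply $u_i$ by $(1+t/\|u_i\|_2^2)^{1/2}$ and $v_i$ by $(1-t/\|v_i\|_2^2)^{1/2}$, and differentiate the total energy at $t=0$. This shows that $u_i$ and $v_i$ have the same multiplier. Thus $\la_i\ge0$ is well defined for $i\in I(u)\cup I(v)$.

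For $y\in\R^N$ set
\begin{gather*}
v^y=v(\cdot-y),\qquad w^y=u\vee v^y,\qquad z^y=u\wedge v^y,\\
D^y=F(u)+F(v^y)-F(w^y)-F(z^y).
\end{gather*}
Then $M(w^y)+M(z^y)=b$. Almost everywhere, $|\nabla w^y|^2+|\nabla z^y|^2=|\nabla u|^2+|\nabla v^y|^2$ and $V_i(w_i^y)^2\le V_iu_i^2$. Therefore
\begin{equation}\label{basic}
J(w^y)+J_\infty(z^y)\le m(b)+\int_{\R^N}D^y\,dx .
\end{equation}

The next lemma measures the energy stored in a corner of $z^y$.

\begin{lem}\label{lem:corner}
Let $i\in\Lambda$ and $A=3(N+1)(N+2)$. There are sequences $|y_k|\to\infty$ and $\tau_k\to0^+$ such that
\[
z_i^{y_k}\le\tau_k\ \text{ on }\R^N,\qquad\int_{\R^N}D^{y_k}\,dx\ge c\,\tau_k^A .
\]
\end{lem}

\begin{proof}
Put $\mu(r)=\max_{x_1=r}u_i$ and $\phi(r)=\max_{x_1\ge r}u_i$. Since $u_i$ is Lipschitz, the integral of $u_i^2$ over the hyperplane $x_1=r$ is at least $c\mu(r)^{N+1}$. So $\mu^{N+1}\in L^1(\R)$. The function $\phi$ is positive, Lipschitz and nonincreasing, and tends to $0$. So $\int_R^\infty|\phi'|/\phi\,dr=\infty$ for every $R$. Hence there are arbitrarily large $r$ at which $\phi'(r)$ exists and $-\phi'(r)>\phi(r)\mu(r)^{N+1}$. Fix a large such $r$ and put $\tau=\phi(r)$, $\sigma=\tau^{N+2}$. The constants below do not depend on $r$.

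As $\phi'(r)<0$, the maximum defining $\phi(r)$ is attained at some $\bar x$ with $\bar x_1=r$, and $\mu(r)=\tau$. We have $u_i(x)\le\phi(x_1)$ for all $x$, with equality at $\bar x$. Thus
\[
\nabla u_i(\bar x)=(-\alpha,0,\dots,0),\qquad\alpha=-\phi'(r)\ge\sigma .
\]
Let $x'$ be a point of the compact set $\{v_i\ge\tau\}$ with least first coordinate. For large $r$ this set contains $0$, so $x_1'\le0$. We have $v_i\le\tau$ on $\{x_1\le x_1'\}$, $v_i(x')=\tau$, and $\nabla v_i(x')=(\alpha',0,\dots,0)$ with $\alpha'\ge0$. Take $y=\bar x-x'$ and $z=z^y$. Then $|y|\ge r$, $z_i\le\tau$ everywhere, and
\[
z_i(\bar x+\xi)=\tau+\min\{-\alpha\xi_1,\alpha'\xi_1\}+O(|\xi|^{3/2}).
\]

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi(0)=1$, and let $\chi_h(x)=\chi((x-\bar x)/h)$. The Laplacian of $\min\{-\alpha\xi_1,\alpha'\xi_1\}$ is $-(\alpha+\alpha')$ times the surface measure on $\{\xi_1=0\}$. So, for some $c_0>0$,
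\[
\int\nabla z_i\cdot\nabla\chi_h\,dx=-\int z_i\Delta\chi_h\,dx\ge(c_0\sigma-Ch^{1/2})h^{N-1}.
\]
Choose $h=\sigma^3$, $t=\sigma^5$ and $\tilde z=z-t\chi_he_i$. On $B(\bar x,h)$ we have $z_i\ge\tau-Ch\ge t$, so $0\le\tilde z\le z$. Since $F$ is Lipschitz on bounded sets,
\[
J_\infty(\tilde z)-J_\infty(z)\le-t(c_0\sigma-Ch^{1/2})h^{N-1}+Ct^2h^{N-2}+Cth^N\le-\frac{c_0}2\sigma^{3N+3}
\]
for large $r$. By \eqref{comp}, $J(w^y)+J_\infty(\tilde z)\ge m(b)$. With \eqref{basic} this gives $\int D^y\,dx\ge\frac{c_0}2\tau^A$.
\end{proof}

\begin{lem}\label{lem:two}
If $n=2$ and $G\in C^1$, then $\la_i>0$ for all $i\in\Lambda$.
\end{lem}

\begin{proof}
Suppose that, say, $2\in\Lambda$ and $\la_2=0$. If all multipliers of $v$ were zero, the Pohozaev identity would give $J_\infty(v)=\frac1N\|\nabla v\|_2^2>0$, whereas $m_\infty\le0$. So $1\in I(v)$ and $\la_1>0$. By Lemma \ref{lem:decay} (i), $v_1$ and $u_1$ (which may be zero) decay exponentially, while $u_2$ and $v_2$ decay more slowly than any exponential. Hence, with $A$ as above,
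\[
u_1\le Cu_2^{A},\qquad v_1\le Cv_2^{A}\qquad\text{on }\R^N.
\]
We have $D^y(x)=0$ if $u(x)\le v^y(x)$ or $u(x)\ge v^y(x)$. At a point where $u_1>v_1^y$ and $u_2<v_2^y$,
\[
D^y=\bigl[F(u_1,u_2)-F(v_1^y,u_2)\bigr]-\bigl[F(u_1,v_2^y)-F(v_1^y,v_2^y)\bigr]\le Cu_1^2\le C(z_2^y)^{2A},
\]
because $G$ is Lipschitz on bounded sets. The remaining case is symmetric. Along the sequence given by Lemma \ref{lem:corner} for $i=2$ we get $c\tau_k^A\le C\tau_k^{2A-2}\|u_2\|_2^2$. This is impossible since $A>2$.
\end{proof}

For given $x$ and $y$, write $w^y(x)=s'+t'$, where
\[
s'=\sum_{i:\,u_i(x)\ge v_i^y(x)}u_i(x)e_i,\qquad t'=\sum_{i:\,u_i(x)<v_i^y(x)}v_i^y(x)e_i .
\]
Thus $s'\wedge t'=0$. Define
\[
\Theta(y)=\int_{\R^N}\bigl[F(s')+F(t')-F(s'+t')\bigr]^+dx .
\]

\begin{lem}\label{lem:theta}
Let $G\in C^1$ and $\Lambda\ne\emptyset$. The following hold for all large $|y|$.
\begin{itemize}
\item[(i)] If $\la_i>0$ for all $i\in\Lambda$, then $\|z^y\|_2^2\le C\Theta(y)$.
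\item[(ii)] If $G\in C^2$ and $N\ge3$, then $\|z^y\|_{2^*}^2\le C\Theta(y)$.
\end{itemize}
\end{lem}

\begin{proof}
The nonzero components of $u$ and $v$ are positive and tend to $0$ at infinity. So there are radii $R_y$, tending to infinity as $|y|\to\infty$, such that
\[
u_i>v_i^y\ \text{ on }B(0,R_y)\ \text{ for }i\in I(u),\qquad v_i^y>u_i\ \text{ on }B(y,R_y)\ \text{ for }i\in I(v).
\]
Then $s'=u(x)$ on $B(0,R_y)$ and $t'=v^y(x)$ on $B(y,R_y)$. Let $\gamma(r)$ be the maximum of $|\pa_iG(s_1^2,\dots,s_n^2)|$ over all $i$ and $|s|\le r$; it tends to $0$ with $r$. The vector $s'$ is obtained from $u(x)$ by deleting entries that are equal to the corresponding entries of $z^y(x)$. Hence $|F(u(x))-F(s')|\le\gamma(|u(x)|)|z^y(x)|^2$, and similarly for $v^y(x)$ and $t'$. Put
\[
q_y=\gamma(|u|)\mathbf 1_{\{|x|\ge R_y\}}+\gamma(|v^y|)\mathbf 1_{\{|x-y|\ge R_y\}} .
\]
Adding $\int F(z^y)\,dx$ to both sides of \eqref{basic}, we obtain
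\begin{equation}\label{main}
J(w^y)+\frac12\|\nabla z^y\|_2^2\le m(b)+\int_{\R^N}q_y|z^y|^2\,dx+\Theta(y).
\end{equation}

(i) Let $\zeta=M(z^y)$. Then $\zeta_i=0$ for $i\notin\Lambda$, and $\zeta\to0$ as $|y|\to\infty$. Fix a nonzero $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$. For $i\in\Lambda$ define $t_i>0$ by $2t_i\int u_i\chi+t_i^2\int\chi^2=\zeta_i$, and put $\tilde w=w^y+\sum_{i\in\Lambda}t_i\chi e_i$. On $B(0,1)$ we have $w_i^y=u_i$ for $i\in\Lambda$, so $M(\tilde w)=b$. Moreover $w^y\to u$ uniformly on $B(0,1)$. Using $F\in C^1$ and \eqref{sys},
\begin{align*}
J(\tilde w)-J(w^y)&=\sum_{i\in\Lambda}t_i\int\nabla u_i\cdot\nabla\chi+V_iu_i\chi-\pa_iF(u)\chi\,dx+o(|\zeta|)\\
&=-\frac12\sum_{i\in\Lambda}\la_i\zeta_i+o(|\zeta|).
\end{align*}
Since $J(\tilde w)\ge m(b)$ and $\|q_y\|_\infty\to0$, \eqref{main} yields $\frac12\sum_{\Lambda}\la_i\zeta_i\le o(|\zeta|)+\Theta(y)$.

(ii) Now $\gamma(r)\le Cr^2$ for bounded $r$, and $u,v\in L^N$. So $\|q_y\|_{N/2}\to0$. Since $J(w^y)\ge m(b)$ by \eqref{comp}, the claim follows from \eqref{main} and the inequalities of H\"older and Sobolev.
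\end{proof}

\begin{lem}\label{lem:key}
\begin{itemize}
\item[(i)] Under (H1) and (H2), an unbound pair has $\Lambda=\emptyset$.
\item[(ii)] Under the assumptions of Theorem \ref{th:free}, an unbound pair has $\Lambda\ne\{1,\dots,n\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $\Lambda\ne\emptyset$, so that $z^y\ne0$ for every $y$. Let $K$ bound $|u|$ and $|v|$. For large $|y|$ we have $\min\{|u|,|v^y|\}\le\delta_K$ everywhere. In case (d) this gives $D^y\le0$, contradicting Lemma \ref{lem:corner}.

In the other cases $G\in C^1$, and (H1) gives $\Theta(y)=0$ for large $|y|$. By Lemma \ref{lem:theta} (i), $\la_i=0$ for some $i\in\Lambda$. In case (a) this contradicts Lemma \ref{lem:two}, and in case (c) it contradicts Lemma \ref{lem:decay} (iii). In case (b), Lemma \ref{lem:decay} (ii) gives $N\ge3$. Then $z^y=0$ by Lemma \ref{lem:theta} (ii), which is again a contradiction.

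(ii) Suppose that $\Lambda=\{1,\dots,n\}$. As $G\in C^2$ and $G(0)=0$, we have $|G(\rho+\rho')-G(\rho)-G(\rho')|\le C|\rho||\rho'|$ on bounded sets. Therefore
\begin{equation}\label{conv}
\Theta(y)\le C\int_{\R^N}|u|^2|v^y|^2\,dx .
\end{equation}
Let $\la_i=\kappa^2$, with $\kappa\ge0$, be the smallest multiplier.

\smallskip
\noindent{\it Case 1: $\kappa>0$.} Apply Lemma \ref{lem:decay} (i) with $\eps=\kappa/6$. Integration over $B(y/2,1)$ gives $\|z_i^y\|_2^2\ge ce^{-7\kappa|y|/6}$. By \eqref{conv},
\[
\Theta(y)\le C\int e^{-5\kappa(|x|+|x-y|)/3}dx\le Ce^{-4\kappa|y|/3}.
\]
This contradicts Lemma \ref{lem:theta} (i).

\smallskip
\noindent{\it Case 2: $\kappa=0$.} Lemma \ref{lem:two} gives $n\ne2$. So $N\ge2$, and then $N\ge3$ by Lemma \ref{lem:decay} (ii). By \eqref{conv}, $\Theta\in L^1(\R^N)$. Lemma \ref{lem:theta} (ii) and the bound $z^y\le u$ show that $\int\|z^y\|_{2^*}^2\,dy<\infty$. By H\"older's inequality,
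\[
\int_{\R^N}\int_{B(0,R)}\min\{u_i(x),v_i(x-y)\}^2\,dx\,dy\le CR^2 .
\]
By Lemma \ref{lem:decay} (ii), applied to $u_i$ and $v_i$, the left side is at least $cR^{3-2N}R^{2N}=cR^3$. This is impossible for large $R$.
\end{proof}

We now decompose a minimizing sequence $\{u^k\}$ for $m(a)$, passing to subsequences without comment. Let $U^0$ be its weak limit and $r^{0,k}=u^k-U^0$. Suppose that $r^{L,k}$ is defined. If $\sup_y\int_{B(y,1)}|r^{L,k}|^2dx\to0$, we stop. Otherwise there are points $y_k$ with $r^{L,k}(\cdot+y_k)\rightharpoonup U^{L+1}\ne0$, and we set $r^{L+1,k}=r^{L,k}(\cdot+y_k)-U^{L+1}$.

Put $b^l=M(U^l)$. At each stage $L$, Lemma \ref{lem:split} (i) gives $M(r^{L,k})\to d:=a-\sum_{l=0}^Lb^l\ge0$. By the same lemma and Lemma \ref{lem:m},
\begin{equation}\label{chain}
\begin{split}
m(a)&=J(U^0)+\sum_{l=1}^LJ_\infty(U^l)+\lim_kJ_\infty(r^{L,k})\\
&\ge m(b^0)+\sum_{l=1}^Lm_\infty(b^l)+m_\infty(d)\ge m(a).
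\end{split}
\end{equation}
So equality holds throughout. Hence $\ul U^0$ is a minimizer for $m(b^0)$, and $\ul U^l$ is one for $m_\infty(b^l)$ if $l\ge1$. Subadditivity also cannot be strict for any two of the masses $b^l$, since the last inequality in \eqref{chain} would then be strict. Thus \emph{any two nonzero profiles $\ul U^j,\ul U^l$, $j<l$, form an unbound pair}, with $V$ replaced by $0$ if $j\ge1$.

If the procedure stops at stage $L$, then Lemma \ref{lem:split} (ii) and \eqref{chain} give
\[
m(a)\ge m(a-d)+\frac12\lim_k\|\nabla r^{L,k}\|_2^2.
\]
If in addition \eqref{mono} holds, it follows that
\begin{equation}\label{end}
d=0\quad\text{and}\quad r^{L,k}\to0\ \text{ in }\cH .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:min}]
If \eqref{mono} fails for some $b$, put $b'=(a+b)/2$. Then $m(a)\le m(b')+m_\infty(a-b')\le m(b)\le m(a)$, and compactness fails by Lemma \ref{lem:m} (iii).

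Now assume \eqref{mono} and decompose a minimizing sequence. By Lemma \ref{lem:key} (i) the sets $I(\ul U^l)$ are pairwise disjoint. So the procedure stops at some $L\le n$. By \eqref{end} these sets cover $\{1,\dots,n\}$.

Suppose that at least two profiles are nonzero. Let $U=\sum_{l=0}^L\ul U^l(\cdot-ly)$, so that $M(U)=a$, and let $K=\sum_l\|U^l\|_\infty$. If $|y|$ is large, then at each point at most one summand has norm above $\delta_K$. Adding the small summands one at a time and using (H1), we get
\[
F(U(x))\ge\sum_{l=0}^LF\bigl(\ul U^l(x-ly)\bigr).
\]
For large $|x|$ we have $U(x)\in(0,\delta]^n$, so the inequality is strict there. Since $V\le0$,
\[
m(a)\le J(U)<J(\ul U^0)+\sum_{l=1}^LJ_\infty(\ul U^l)=m(a),
\]
which is absurd.

Thus exactly one profile is nonzero. If it is $U^0$, then $u^k\to U^0$ by \eqref{end}. If it is $U^1$, then $u^k(\cdot+y_k)\to U^1$, and $m(a)=J_\infty(\ul U^1)\ge J(\ul U^1)\ge m(a)$. All components of $\ul U^1$ are positive, so this forces $V\equiv0$. Hence compactness holds.

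Finally, if $b\le a$ and $t=a_i-b_i>0$, then $m(a)\le m(b)+m_\infty(te_i)$ by Lemma \ref{lem:m} (i). So \eqref{mono} holds if all these $m_\infty(te_i)$ are negative. When $F(te_i)/t^{2+4/N}\to\infty$ as $t\to0^+$, their negativity follows by testing with $\eps^{N/2}\varphi(\eps\,\cdot)e_i$, where $\varphi\in C_c^\infty$ and $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
Necessity is Lemma \ref{lem:m} (iii). Conversely, assume \eqref{lions} for the stated $b$. Taking $b=te_i$ gives $m(a)<m(a-te_i)$, and \eqref{mono} follows by monotonicity. Decompose a minimizing sequence. By \eqref{chain} and subadditivity, $m(a)=m(a-b^l)+m(b^l)$ for every $l$. So a nonzero $b^l$ has no zero entry. By Lemma \ref{lem:key} (ii), at most one profile is nonzero. Hence the procedure stops, and \eqref{end} gives convergence up to translation.
\end{proof}

\begin{remark}\label{rem:ex}
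We show that attraction near the origin cannot replace (H1). Let $N=1$, $n=2$, $V\equiv0$, $a=(8,4)$ and
\[
F(s)=\tfrac14(s_1^4+s_2^4)+\eps h(s_1)s_2^2 .
\]
Here $0<\delta\le\frac16$, and $h$ is smooth with $h(t)=t^2$ on $[0,\delta]$, $h=-1$ on $[3\delta,\infty)$ and $h(t)\le\min\{t,2\delta\}^2$ everywhere. Then (H0), (H2)(a) and \eqref{mono} hold, and the coupling is $\eps s_1^2s_2^2$ near the origin.

The scalar cubic minimizers of masses $8$ and $4$ are $Q_1=2\sqrt2\operatorname{sech}2x$ and $Q_2=\sqrt2\operatorname{sech}x$. For $M(u)=a$ let
\[
E=J(u_1,0)+J(0,u_2)-m(8,0)-m(0,4)\ge0.
\]
The scalar energy excess controls the squared $H^1$ distance to the orbit of the soliton. This is the coercivity estimate of Weinstein \cite{We} near the orbit, and it follows from compactness \cite{CL} and the Gagliardo--Nirenberg inequality away from it. So after a translation, $|u_1|=Q_1+\eta_1$ and $|u_2|=Q+\eta_2$, where $Q$ is a translate of $Q_2$ and $\|\eta_i\|_2^2+\|\eta_i\|_\infty^2\le CE$.

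We claim that $\int h(|u_1|)|u_2|^2\,dx\le CE$ if $\delta$ is small. This is clear if $\|\eta_1\|_\infty\ge\frac14$, as $h$ is bounded above. Otherwise $|u_1|\ge\frac12\ge3\delta$ on $[-1,1]$. Since $e^{-|x|}\le Q(x)/Q(0)\le e^{|x|}$,
\begin{align*}
\int h(|u_1|)|u_2|^2\,dx&\le\int\min\{|u_1|,2\delta\}^2|u_2|^2\,dx-\int_{-1}^1|u_2|^2\,dx\\
&\le Q(0)^2\Bigl(4\int\min\{Q_1,2\delta\}^2e^{2|x|}\,dx-e^{-2}\Bigr)+CE .
\end{align*}
The bracket is negative for small $\delta$, by dominated convergence, and the claim follows. Taking $\eps\le1/C$ we get $m(8,4)=m(8,0)+m(0,4)$. So compactness fails by Lemma \ref{lem:m} (iii).
\end{remark}

\section{Proof of Theorem \ref{th:sta}}\label{sec:sta}

We combine Galerkin's method with the argument of Cazenave and Lions \cite{CL}.

\begin{proof}[Proof of Theorem \ref{th:sta}]
Let $E_k$ be increasing finite dimensional complex subspaces of $H^1(\R^N)$ with dense union. For large $k$ choose $\psi_0^k\in E_k^n$ with $M(\psi_0^k)=M(\psi_0)$ and $\psi_0^k\to\psi_0$ in $\cH$. Testing \eqref{evo} against $E_k^n$ gives an ordinary differential equation with continuous right side. By Peano's theorem it has a solution $\psi^k$ with initial value $\psi_0^k$. Testing with $\psi_j^ke_j$ and with $\pa_t\psi^k$ shows that $M$ and $J$ are conserved. By (H0), $\psi^k$ extends to all $t\ge0$ and is bounded in $\cH$, uniformly in $k$ and $t$.

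For $\varphi\in\bigcup E_k^n$ and large $k$, the functions $t\mapsto(\psi^k(t),\varphi)_{L^2}$ are Lipschitz uniformly in $k$. So along a subsequence $\psi^k(t)\rightharpoonup\psi(t)$ in $\cH$ for every $t$. By local compactness and dominated convergence we can pass to the limit in the equation integrated in time. Thus $\psi\in L^\infty(0,\infty;\cH)\cap W^{1,\infty}(0,\infty;\cH^*)$ solves \eqref{evo}, and $\psi(0)=\psi_0$. The equation gives $\frac d{dt}\|\psi_j\|_2^2=2\operatorname{Re}\langle\pa_t\psi_j,\psi_j\rangle=0$. Therefore $\psi^k(t)\to\psi(t)$ in $L^2$, hence in $L^p$, and $J(\psi(t))\le\lim J(\psi_0^k)=J(\psi_0)$. So $\psi$ is an energy solution.

Assume now that compactness holds at $a$. Then $\cG(a)$ is nonempty and bounded, and it is invariant under translations if $V\equiv0$. Let $\psi^k$ be any energy solutions with $\operatorname{dist}_\cH(\psi^k(0),\cG(a))\to0$, and let $t_k\ge0$. We have
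\[
M(\psi^k(t_k))\to a,\qquad\limsup_kJ(\psi^k(t_k))\le m(a).
\]
By (H0), $\{\psi^k(t_k)\}$ is bounded. Multiplying its components by factors tending to $1$ turns it into a minimizing sequence for \eqref{min}. Hence $\operatorname{dist}_\cH(\psi^k(t_k),\cG(a))\to0$, which proves the theorem.
\end{proof}

\end{document}
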